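\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\perm}{Sym}
\DeclareMathOperator{\alt}{Alt}
\newcommand{\pins}{\mathrm{P_{ins}}}
\newcommand{\spos}{\Sigma_{\mathrm{pos}}}
\newcommand{\gcent}{\Gamma_{\mathrm{cent}}}

\begin{document}

\title[Solubilizers of positive measure]{Solubilizers of positive measure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lucchini proved that, if the non-abelian composition factors of a profinite group $G$ are $\eta$-insoluble for some $\eta>0$, then the solubilizer of $g\in G$ has positive Haar measure exactly when $g$ centralizes almost all the non-abelian chief factors of $G$. We give a short proof of this theorem, which uses neither the classification of the finite simple groups nor any result on primitive groups. The passage from a simple group to its direct powers, where the difficulty lies, is made by writing down two words. We also give an elementary proof that the alternating groups are $\eta$-insoluble for a common value of $\eta$.
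\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group, with normalized Haar measure $\mu$. The \emph{solubilizer} $\mathcal S_G(g)$ of $g\in G$ consists of those $y\in G$ for which the closed subgroup $\langle g,y\rangle$ is prosoluble. This condition is tested in the finite quotients of $G$, so $\mathcal S_G(g)$ is closed, and hence measurable. We write $\spos(G)$ for the set of $g\in G$ with $\mu(\mathcal S_G(g))>0$.

In \cite{lu} Lucchini compared $\spos(G)$ with a set defined by the action on chief factors. For an open normal subgroup $N$ of $G$, let $t_g(N)$ count the non-abelian factors of a chief series of $G/N$ on which $g$ acts non-trivially. By the Jordan--H\"older theorem for groups with operators, this number does not depend on the series. Let $\gcent(G)$ be the set of $g\in G$ for which $t_g(N)$ is bounded as $N$ varies. The comparison involves the following notion.

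\begin{defn}
Let $N$ be a finite non-abelian characteristically simple group, regarded as a normal subgroup of $\aut(N)$. For $a,b\in\aut(N)$, let $\pins(N,a,b)$ be the proportion of elements $y$ of the coset $bN=Nb$ for which $\langle a,y\rangle$ is insoluble. The group $N$ is \emph{$\eta$-insoluble} if $\pins(N,a,b)>\eta$ whenever $a\neq1$.
\end{defn}

The composition factors of $G$ are, by definition, those of its quotients by open normal subgroups. Our purpose is to give a simpler proof of the main result of \cite{lu}.

\begin{thm}[{\cite[Theorem 4]{lu}}]\label{main}
Let $\eta>0$, and let $G$ be a profinite group each of whose non-abelian composition factors is $\eta$-insoluble. Then $\gcent(G)=\spos(G)$.
\end{thm}

Fulman, Garzoni and Guralnick \cite[Corollary 1.2]{fgg} later showed that one value of $\eta$ works for all the finite non-abelian simple groups. By quoting Theorem \ref{main} they deduced the equality for every profinite group, and this has been applied in \cite{glo}. We make no use of these results.

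The hypothesis of Theorem \ref{main} is about simple groups $S$, while chief factors are direct powers $S^n$. The work lies in passing from $S$ to $S^n$. In \cite[Proposition 8]{lu} this is done by reducing $a$ to a permutation of prime order and then arguing by induction on $n$ through systems of blocks. That argument uses the description of the primitive groups with a regular cyclic subgroup \cite{jon}, a separate analysis in degree $4$, and a generation theorem \cite{mqr} which depends on the classification of the finite simple groups.

None of these steps is needed. The proof in \cite{lu} begins by obtaining automorphisms of one simple factor from powers of $y$ that run around whole cycles of factors, and its long part deals with the situation in which there is only one cycle. We follow $y$ only until it first returns to one of two chosen factors, and we use $a$ to close the path. This works in the same way however many cycles there are.

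We also give a new proof of the second theorem of \cite{lu}, which supplies the alternating case of the result in \cite{fgg}.

\begin{thm}[{\cite[Theorem 6]{lu}}]\label{alt}
For some $\eta>0$, all the groups $\alt(n)$ with $n\geq5$ are $\eta$-insoluble.
\end{thm}

The original proof distinguishes two cases according to the number of fixed points of $a$. It relies on theorems of Babai and Hayes \cite{bh} and of \L uczak and Pyber \cite{lp}, on Erd\H{o}s's work on Euler's function, and on Huppert's classification of the soluble $2$-transitive groups. More recently Lucchini \cite{lu2} proved the stronger asymptotic estimate $\pins(\alt(n),a,b)\geq 1-O(n^{-1/24})$. He combines two bounds that depend on the support of $a$, using \cite{bh} and the estimates of Eberhard, Ford and Koukoulopoulos \cite{efk}. We do not recover this estimate. We prove Theorem \ref{alt} by observing that two long cycles of $y$ with coprime lengths, joined by $a$, already force insolubility, whatever the support of $a$ may be.

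Three of our ingredients also appear in \cite{lu2}: the division of a cycle into two arcs at two marked points (used there to produce elements of a point stabilizer in $\perm(n)$), the count in the proof of Lemma \ref{large}, and the classical bound for fixed points in soluble primitive groups. The deductions in Section \ref{final} follow the plan of \cite[Section 4]{lu}, and are proved here in full. The proof of Theorem \ref{main} consists of Sections \ref{powers} and \ref{final} alone. Throughout, maps act on the right.

\section{Direct powers of $\eta$-insoluble groups}\label{powers}

In this section we show that $\eta$-insolubility passes from a simple group to its direct powers, with a small loss in the constant.

\begin{prop}\label{power}
Let $N=S_1\times\dots\times S_n$, where each $S_i$ is isomorphic to the $\eta$-insoluble finite non-abelian simple group $S$. Then $N$ is $\frac{59}{60}\eta$-insoluble.
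\end{prop}

\begin{proof}
The group $\aut(N)$ permutes the factors $S_1,\dots,S_n$, and so acts on $\{1,\dots,n\}$. Let $a,b\in\aut(N)$ with $a\neq1$, and let $y=xb$, where $x=(x_1,\dots,x_n)$ is uniformly distributed in $N$. Then $y$ permutes the factors as $b$ does. The restriction of $y$ to $S_m$ is conjugation by $x_m$ followed by $b$, so it involves no coordinate of $x$ other than $x_m$.

Choose $i$ such that $a$ does not fix $S_i$ elementwise, and put $j=ia$ and $I=\{i,j\}$. We allow $i=j$. Fix arbitrarily the coordinates $x_h$ with $h\notin I$. It suffices to prove the bound for the resulting conditional probability.

For $m\in I$, let $r=r(m)$ be the least positive integer with $mb^r\in I$, and set
$$
w_m=\begin{cases} y^{r}&\text{if } mb^r=i,\\ y^{r}a^{-1}&\text{otherwise.}\end{cases}
$$
Then $w_m$ lies in $\langle a,y\rangle$ and maps $S_m$ onto $S_i$. The intermediate indices $mb,\dots,mb^{r-1}$ lie outside $I$, so the restrictions of $y$ to the corresponding factors have already been fixed. Hence the restriction of $w_m$ to $S_m$ is $x_mc_m$, where the isomorphism $c_m\colon S_m\to S_i$ depends on neither $x_i$ nor $x_j$.

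Consider the following two automorphisms of $S_i$:
$$
v=w_i|_{S_i}=x_ic_i,\qquad
u=\begin{cases} a|_{S_i}&\text{if } i=j,\\ (aw_j)|_{S_i}=(a|_{S_i})\,x_jc_j&\text{if } i\neq j.\end{cases}
$$
The group $\langle u,v\rangle$ is a homomorphic image of a subgroup of $\langle a,y\rangle$. So if it is insoluble, then so is $\langle a,y\rangle$.

Now $v$ is uniformly distributed in the coset $S_ic_i$ of $\aut(S_i)$, and it is independent of $u$, because $u$ does not involve $x_i$. By hypothesis, for each non-trivial value of $u$ the group $\langle u,v\rangle$ is insoluble with probability greater than $\eta$. If $i=j$, then $u\neq1$ by the choice of $i$. If $i\neq j$, then distinct values of $x_j$ give distinct values of $u$, since $Z(S_j)=1$. In both cases $u\neq1$ with probability at least $1-1/|S|\geq 59/60$, and the result follows.
\end{proof}

The value of the constant plays no role in Theorem \ref{main}, but the same two words also give the bound $\min\{\eta,53/90\}$ of \cite[Proposition 8]{lu}. Indeed, for $i\neq j$ the elements $u$ and $v$ are independent and uniform in two cosets of $S_i$. By \cite{mqr}, in the form stated in \cite[Theorem 7]{lu}, two such elements generate a group containing $S_i$ with probability at least $53/90$.

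\section{Alternating groups}

This section is devoted to Theorem \ref{alt}. We start from a condition for insolubility which involves only one value of the first generator.

\begin{lemma}\label{cycles}
Let $\sigma,\tau\in\perm(n)$ with $1\sigma=2$. Let $C$ and $D$ be the $\langle\tau\rangle$-orbits of $1$ and $2$, of sizes $k$ and $l$. If $k>n/2$, $l>n/3$ and $\gcd(k,l)=1$, then $\langle\sigma,\tau\rangle$ is insoluble.
\end{lemma}

\begin{proof}
We first recall that a non-identity element $g$ of a soluble primitive group fixes at most half of the points. Indeed, a minimal normal subgroup $V$ is abelian and transitive, hence regular. If $g$ has a fixed point, then its fixed points correspond bijectively to the elements of $C_V(g)$, which is a proper subgroup of $V$.

Suppose that $H=\langle\sigma,\tau\rangle$ is soluble. The $H$-orbit of $1$ contains $C\cup D$. Partition this orbit into $q\geq2$ blocks, possibly singletons, which $H$ permutes primitively. Each block has size at most $n/q$, so more than $q/2$ blocks meet $C$. All these blocks are fixed by $\tau^k$, and therefore $\tau^k$ fixes every block.

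The block $B$ containing $2$ is also fixed by $\tau^l$. As $\gcd(k,l)=1$, it is fixed by $\tau$. Thus $D\subseteq B$, so $n/3<|B|\leq n/q$ and $q=2$. But then $\tau$ fixes both blocks, and $C$ lies in one of them. This contradicts $k>n/2$.
\end{proof}

\begin{lemma}\label{large}
Uniformly in $\sigma,\kappa\in\perm(n)$ with $\sigma\neq1$, we have
$$\pins(\alt(n),\sigma,\kappa)\geq\frac1{12\pi^2}-O\Big(\frac{\log n}{n}\Big).$$
\end{lemma}

\begin{proof}
Label the points so that $1\sigma=2$. Let $T$ be the set of pairs of integers $(k,l)$ with $k>n/2$, $l>n/3$ and $k+l\leq n-2$. For $(k,l)\in T$, we count the permutations $\tau$ in which $1$ and $2$ lie in different cycles, of lengths $k$ and $l$ respectively. There are $(n-2)!/(n-k-l)!$ ways to complete the two cycles and $(n-k-l)!$ ways to permute the other points, giving $(n-2)!$ in all. Since $n-k-l\geq2$, exactly half of these permutations lie in $\kappa\alt(n)$. By Lemma \ref{cycles}, each coprime pair in $T$ therefore contributes $1/(n(n-1))$ to $\pins(\alt(n),\sigma,\kappa)$.

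The set $T$ consists of the lattice points of a triangle of area $n^2/72+O(n)$ and perimeter $O(n)$. So for $1\leq d\leq n$ it contains $n^2/(72d^2)+O(n/d)$ pairs with both entries divisible by $d$. Writing $\mathrm m$ for the M\"obius function, and using $\sum_{d\geq 1}\mathrm m(d)/d^2=6/\pi^2$, we find that the number of coprime pairs in $T$ is
\[
\sum_{d\leq n}\mathrm m(d)\Big(\frac{n^2}{72d^2}+O\Big(\frac nd\Big)\Big)=\frac{n^2}{12\pi^2}+O(n\log n).\qedhere
\]
\end{proof}

Finitely many degrees remain, and for them it is enough to find one suitable element in each coset. We use a classical theorem of Piccard \cite{pic} (see also \cite[Theorem 1]{bgh}): if $n\geq5$ and $X$ is $\alt(n)$ or $\perm(n)$, then every non-trivial element of $X$ belongs to a generating pair of $X$.

\begin{lemma}\label{small}
Let $S=\alt(n)$ with $n\geq5$, and let $a,b\in\aut(S)$ with $a\neq1$. Then $\pins(S,a,b)>0$.
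\end{lemma}

\begin{proof}
Put $X=\langle a,b\rangle S$. We find $y\in bS$ with $\langle a,y\rangle=X$. If $X\leq\perm(n)$, Piccard's theorem gives $z$ with $X=\langle a,z\rangle=\langle a,az\rangle$. If $a$ is odd, then one of $z$ and $az$ has the parity of $b$. If $a$ is even, then $z$ itself has the parity of $b$. So we are done in this case.

Otherwise $n=6$. We may replace $b$ by $ab$, so we may assume that $b\notin\perm(6)$. Then $L=\langle b\rangle S$ is $\mathrm{PGL}(2,9)$ or $M_{10}$, and $X$ is $L$ or $\aut(S)$. In each of these three groups, the maximal subgroups not containing $S$ are the normalizers of the Sylow $2$-, $3$- and $5$-subgroups of $S$ \cite[p.~4]{atlas}. These are $D_{16}$, $3^2{:}8$, $D_{20}$ in $\mathrm{PGL}(2,9)$, and $SD_{16}$, $3^2{:}Q_8$, $5{:}4$ in $M_{10}$.

Take $y\in bS=L\setminus S$ of order $10$ if $L=\mathrm{PGL}(2,9)$, and of order $8$ if $L=M_{10}$. Suppose that $\langle a,y\rangle\neq X$. As $\langle a,y\rangle S=X$, the elements $a$ and $y$ normalize a non-trivial Sylow subgroup $P$ of $S$. The lists above show that $N_S(P)$ is $D_{10}$ in the first case and $D_8$ in the second. In both cases $\langle y^2\rangle$ is the only cyclic subgroup of its order in $N_S(P)$, so $a$ normalizes $\langle y^2\rangle$.

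The $S$-conjugates of $y$ lie in $bS$. If none of them generates $X$ together with $a$, then $a$ belongs to $K=\bigcap_{s\in S}N_{\aut(S)}(\langle y^2\rangle^s)$. Now $S$ normalizes $K$ and is not contained in it, so $[K,S]\leq K\cap S=1$. Hence $K=1$, contradicting $a\neq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
For $n>6$ we have $\aut(\alt(n))=\perm(n)$. So by Lemma \ref{large} there is $n_0$ such that $\alt(n)$ is $\frac1{120}$-insoluble for all $n\geq n_0$. The degrees $5\leq n<n_0$ give finitely many further probabilities, all positive by Lemma \ref{small}. Any positive $\eta$ smaller than these and than $1/120$ will do.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\begin{lemma}\label{easy}
Every profinite group $G$ satisfies $\gcent(G)\subseteq\spos(G)$.
\end{lemma}

\begin{proof}
Let $g\in\gcent(G)$, and choose an open normal subgroup $M$ with $t_g(M)$ as large as possible. We show that $M\subseteq\mathcal S_G(g)$, which gives $\mu(\mathcal S_G(g))\geq|G:M|^{-1}>0$. Let $y\in M$ and let $N\leq M$ be an open normal subgroup of $G$. We must prove that $H=\langle g,y\rangle N/N$ is soluble.

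Since $H$ is cyclic modulo $M/N$, its derived subgroup $H'$ lies in $M/N$. Take a chief series of $G/N$ through $M/N$, and let $X/Y$ be one of its factors below $M/N$. If $X/Y$ is non-abelian, then $g$ centralizes it, by the choice of $M$. In that case $H$ induces a cyclic group of automorphisms on $X/Y$, and so $H'$ centralizes $X/Y$. Thus $(H'\cap X)/(H'\cap Y)$ is abelian, whether or not $X/Y$ is. It follows that $H'$ is soluble, and hence so is $H$.
\end{proof}

\begin{lemma}\label{decay}
Let $0<\eta\leq1$, let $G$ be a finite group whose non-abelian composition factors are $\eta$-insoluble, and let $g\in G$. If $g$ acts non-trivially on $t$ non-abelian factors of a chief series of $G$, then $|\mathcal S_G(g)|/|G|\leq(1-\frac{59}{60}\eta)^t$.
\end{lemma}

\begin{proof}
Let $G=G_0>\dots>G_m=1$ be the series, and let $y$ be uniformly distributed in $G$. Let $E_i$ be the event that $\langle g,y\rangle G_i/G_i$ is soluble. Then $E_0\supseteq\dots\supseteq E_m$, and $E_i$ depends only on the coset $yG_i$.

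Suppose that $N=G_i/G_{i+1}$ is non-abelian and that $g$ induces on it an automorphism $a\neq1$. Conditionally on the coset $yG_i$, the automorphism $\bar y$ of $N$ induced by $y$ is uniformly distributed in a coset of $N$ in $\aut(N)$. The group $\langle a,\bar y\rangle$ is a quotient of $\langle g,y\rangle G_{i+1}/G_{i+1}$. So by Proposition \ref{power} the conditional probability of $E_{i+1}$ is at most $1-\frac{59}{60}\eta$. Summing over the cosets that make up $E_i$, we obtain
$$\mathbb P(E_{i+1})\leq\Big(1-\frac{59}{60}\eta\Big)\mathbb P(E_i).$$
This holds for $t$ values of $i$, and $\mathbb P(E_m)=|\mathcal S_G(g)|/|G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\eta\leq1$. Let $g\in\spos(G)$. For every open normal subgroup $N$ of $G$, the image of $\mathcal S_G(g)$ in $G/N$ lies in $\mathcal S_{G/N}(gN)$. Lemma \ref{decay} therefore gives
$$0<\mu(\mathcal S_G(g))\leq\frac{|\mathcal S_{G/N}(gN)|}{|G/N|}\leq\Big(1-\frac{59}{60}\eta\Big)^{t_g(N)}.$$
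So $t_g(N)$ is bounded independently of $N$, that is, $g\in\gcent(G)$. The reverse inclusion is Lemma \ref{easy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} L. Babai and T. P. Hayes, \emph{The probability of generating the symmetric group when one of the generators is random}, Publ. Math. Debrecen \textbf{69} (2006), 271--280.

\bibitem{bgh} T. C. Burness, R. M. Guralnick and S. Harper, \emph{The spread of a finite group}, Ann. of Math. (2) \textbf{193} (2021), 619--687.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{efk} S. Eberhard, K. Ford and D. Koukoulopoulos, \emph{Permutations contained in transitive subgroups}, Discrete Anal. (2016), Paper No. 12.

\bibitem{fgg} J. Fulman, D. Garzoni and R. M. Guralnick, \emph{Probabilistic generation of finite almost simple groups}, arXiv:2403.17291.

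\bibitem{glo} M. Garonzi, A. Lucchini and N. Otmen, \emph{Profinite groups with many elements with large nilpotentizer and generalizations}, arXiv:2505.16589.

\bibitem{jon} G. A. Jones, \emph{Cyclic regular subgroups of primitive permutation groups}, J. Group Theory \textbf{5} (2002), 403--407.

\bibitem{lu} A. Lucchini, \emph{Solubilizers in profinite groups}, arXiv:2310.02034.

\bibitem{lu2} A. Lucchini, \emph{Asymptotic insolubility of alternating groups}, arXiv:2611.30222.

\bibitem{lp} T. \L uczak and L. Pyber, \emph{On random generation of the symmetric group}, Combin. Probab. Comput. \textbf{2} (1993), 505--512.

\bibitem{mqr} N. E. Menezes, M. Quick and C. M. Roney-Dougal, \emph{The probability of generating a finite simple group}, Israel J. Math. \textbf{198} (2013), 371--392.

\bibitem{pic} S. Piccard, \emph{Sur les bases du groupe sym\'etrique et du groupe alternant}, Math. Ann. \textbf{116} (1939), 752--767.

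\end{thebibliography}

\end{document}
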